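# A short proof of the periodicity theorem for hermitian K-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berrick, Karoubi and Østvær proved that Bott periodicity of the mod $2^\nu$ algebraic K-groups of a ring containing $1/2$ implies periodicity of its hermitian K-groups. We give a short proof of their theorem, including the exact sequence, the splitting and the stated ranges. A separate argument then improves the splitting bound from exponential to linear in $\nu$.

## 1. The theorem

Let $A$ be a ring with involution containing $1/2$, let $\varepsilon=\pm1$, and put $\mathbb Z'=\mathbb Z[1/2]$. For $\nu\ge1$ put
$$
m=2^\nu,\qquad p=\max(8,m/2),\qquad q=\begin{cases}16&\text{if }m=16,\\ p&\text{otherwise.}\end{cases}
$$
Two Bott elements act on the hermitian K-groups $G_n={}_\varepsilon KQ_n(A;\mathbb Z/m)$.

* The negative one is $b^-=u^{p/2}$, where $u\in{}_{-1}KQ_{-2}(\mathbb Z')$ is the element in Karoubi's fundamental theorem.
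* The positive one is any lift $b^+\in{}_1KQ_p(\mathbb Z';\mathbb Z/2p)$ of the Bott element $b_K\in K_p(\mathbb Z';\mathbb Z/2p)$.

The element $b_K$ is the image of a class $a\in\pi_p(\mathbb S/2p)$ that maps to a generator of $\pi_p(KO\wedge\mathbb S/2p)$; see [BKØ, §1] and [BKSØ, Lemma 4.3]. So a lift exists, namely the image of $a$ under the unit map. Put
$$
G_n^-=\varprojlim_s G_{n+ps}\quad(\text{along }b^-),\qquad
G_n^+=\varinjlim_s G_{n+ps}\quad(\text{along }b^+),
$$
with canonical maps $\theta^-\colon G_n^-\to G_n$ and $\theta^+\colon G_n\to G_n^+$.

**Theorem 1** ([BKØ, Theorems 0.3, 0.4, 0.7, 0.8]). *Suppose that cup product with $b_K$ is an isomorphism $K_n(A;\mathbb Z/m)\to K_{n+p}(A;\mathbb Z/m)$ for all $n\ge d$, where $d\in\mathbb Z$.*

**(a)** *For $n\ge d$ there is an exact sequence*
$$
\cdots\to G_{n+1}\xrightarrow{\theta^+}G_{n+1}^+\to G_n^-\xrightarrow{\theta^-}G_n\xrightarrow{\theta^+}G_n^+ .
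$$
*Moreover, $\varprojlim^1_s G_{n+ps}=0$ for all $n$.*

**(b)** *For $n\ge d+q-1$ the sequence*
$$
0\to G_n^-\xrightarrow{\theta^-}G_n\xrightarrow{\theta^+}G_n^+\to0
$$
*is split exact, and $G_n\cong G_{n+p}$.*

**(c)** *If $A$ is hermitian regular, that is, $G_n^-=0$ for all $n$, then $b^+\colon G_n\to G_{n+p}$ is an isomorphism for $n\ge d$.*

**(d)** *Let $X$ be a $(c-1)$-connected pointed CW complex. The conclusions of* (a)–(c) *hold for the groups ${}_\varepsilon KQ_{X+n}(A;\mathbb Z/m)=[\Sigma^nX,\,{}_\varepsilon KQ(A)\wedge\mathbb S/m]$, with $d-c$ in place of $d$.*

### Previous work

The only proof for general rings that I know of is the original one [BKØ, §§1, 3, 4]. It constructs $b^+$ from the computation of the hermitian K-theory of $\mathbb Z'$ in [BK], which rests on the Milnor conjecture. The simpler construction recalled above is from [BKSØ]. The original proof then:

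1. introduces higher $KSC$-theories and the fibres of the Bott map on $K$-, $KQ$-, $U$- and $V$-theory;
2. computes $b^+b^-$ using Karoubi's twelve-term exact sequences;
3. splits the sum $G_n\oplus G_{n+1}$ and extracts the statement about $G_n$;
4. treats the case $n=d$ of (c) by a further argument.

Later work compares hermitian K-theory with the homotopy fixed points $K^{hC_2}$. Extending a theorem of Kobal [Ko], the papers [Sch] and [C+] express the difference through L-theory, whose chromatic localizations are studied in [L]. For noetherian schemes satisfying suitable finiteness conditions, the difference vanishes mod $2^\nu$ [BKSØ]. That result uses the Milnor conjecture and fails for general rings.

### What is new

We use a single cofibre sequence $F\to E\to Y$, in which $Y$ is the completion of the hermitian K-theory spectrum $E$ at $u^2$. Mod $m$, the element $b^-$ is invertible on $F$, the element $b^+$ is invertible on $Y$ in degrees $\ge d$, and their product is nilpotent. The homotopy sequence is therefore the sequence in (a). Part (c) is then immediate, and the splitting in (b) is given by a formula.

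This removes the fibres of the Bott map, the sums $G_n\oplus G_{n+1}$ and the boundary argument. The twelve-term sequences are replaced by the identity $(1-\sigma)^2=2(1-\sigma)$, where $\sigma=\langle-1\rangle$. No hermitian K-group of $\mathbb Z'$ in positive degree needs to be known.

Two ideas are borrowed. Detecting $b^+b^-$ over $\mathbb R$ and $\mathbb F_3$ is the idea of [BKØ, Proposition 3.9], and our argument over $\mathbb F_3$ is theirs. The completion $Y$ is a familiar model for $K^{hC_2}$ (compare [RSØ], [H]), and its finite stages include shifts of the higher $KSC$-spectra. We use neither identification.

The method also gives a stronger result.

**Theorem 2.** *Theorem 1(b) holds for all $n\ge d+8\lceil\nu/3\rceil-1$.*

This is the original bound for $\nu\le5$ and is better for every $\nu\ge6$. For example, for $m=2^{10}$ it replaces $d+511$ by $d+31$. Theorem 2 is proved in §5 and plays no part in the proof of Theorem 1.

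## 2. Standard facts and notation

All spectra are the nonconnective versions. Put
$$
R={}_1KQ(\mathbb Z'),\qquad E={}_\varepsilon KQ(A),\qquad K=K(A),
$$
$$
t=u^2\in\pi_{-4}R,\qquad \sigma=\langle-1\rangle\in\pi_0R .
$$
Thus $b^-=t^{p/4}$. Hermitian K-theory is lax symmetric monoidal ([Sch, §§5, 8]; see also [C+]). So $R$ is a commutative ring spectrum and $E$ is an $R$-module. So is $K$, through the forgetful map $R\to K(\mathbb Z')$. We use the following five facts.

**(F1) Karoubi's fundamental theorem** [K2], in the form of the Bott sequence [Sch, Theorem 6.1 and §8]. There are $R$-modules $GW^{[i]}(A)$, $4$-periodic in $i$, with $GW^{[0]}={}_1KQ$ and $GW^{[2]}={}_{-1}KQ$. They fit into cofibre sequences of $R$-modules
$$
\Omega GW^{[i+1]}(A)\xrightarrow{\ \eta\ }GW^{[i]}(A)\xrightarrow{\text{forget}}K\xrightarrow{\text{hyperbolic}}GW^{[i+1]}(A),
$$
and $u=\eta^2$. Changing $u$ by a unit of $\pi_0R$ affects nothing below.

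Choose $i$ with $E=GW^{[i]}(A)$ and put $E_r=\Omega^rGW^{[i+r]}(A)$. We obtain a tower
$$
\cdots\to E_2\to E_1\to E_0=E,\qquad \operatorname{cofib}(E_{r+1}\to E_r)\simeq\Omega^rK, \tag{1}
$$
in which $E_{4k}=\Omega^{4k}E$ and $E_{4k+4}\to E_{4k}$ is multiplication by $t$. Also, $\eta$ kills the hyperbolic plane $1+\sigma$, so
$$
(1+\sigma)t=0. \tag{2}
$$

**(F2) Forms over $\mathbb Z'$.** We have $\pi_{-1}R=0$ and
$$
\pi_0R=\mathbb Z\cdot1\ \oplus\ \mathbb Z\cdot\sigma\ \oplus\ \mathbb Z/2\cdot(\langle2\rangle-1).
$$
This is the classical computation of $W(\mathbb Q)$. The residue map $W(\mathbb Q)\to\bigoplus_{\ell\text{ odd}}W(\mathbb F_\ell)$ is onto, with kernel $W(\mathbb Z')=\mathbb Z\oplus\mathbb Z/2$ [MH, Ch. IV]. Its cokernel is $W^1(\mathbb Z')=\pi_{-1}R$, by [BW] and [Sch, Proposition 6.3].

**(F3) Forms over $\mathbb R$.** Let $T$ be the $8$-periodic topological hermitian K-theory spectrum of $\mathbb R$, and let $\rho\colon R\to T$ be the natural ring map. A real vector bundle with a nondegenerate symmetric form splits into a positive and a negative part, and hence
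$$
\pi_*T=KO_*[\sigma]/(\sigma^2-1)
$$
([K1]; see also [Sch, §10]). Recall that $KO_{-1}=0$ and that $z^2\in4KO_{-8}$ for every $z\in KO_{-4}$.

**(F4) Symplectic groups over $\mathbb F_3$.** For large $n$, the group $Sp_{2n}(\mathbb F_3)$ is perfect and has trivial Schur multiplier [St]. That is, ${}_{-1}KQ_1(\mathbb F_3)={}_{-1}KQ_2(\mathbb F_3)=0$.

**(F5) Moore spectra.** The identity of $\mathbb S/m$ is killed by $\max(m,4)$ [AT, §1].

For an $R$-module $M$, write $\bar M=M\wedge\mathbb S/m$ and $\bar M_n=\pi_n\bar M$. Thus $G_n=\bar E_n$.

Cup products are formed with a pairing $\mathbb S/2p\wedge\mathbb S/m\to\mathbb S/m$ extending the identity of $\mathbb S\wedge\mathbb S/m$. Such a pairing exists by (F5), and any choice will do. A class $x\in\pi_j(R\wedge\mathbb S/2p)$ acts by the composite
$$
\Sigma^jM\wedge\mathbb S/m\to M\wedge R\wedge\mathbb S/2p\wedge\mathbb S/m\to M\wedge\mathbb S/m .
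$$
This map is natural in $M$ and $\pi_*R$-linear in $x$. If $x$ is the reduction of a class in $\pi_jR$, it is multiplication by that class.

Let $\beta\colon\Sigma^p\bar M\to\bar M$ be the action of $b^+$. By naturality it commutes with $t$. On $\bar K$ it is the cup product with $b_K$.

## 3. The product of the Bott elements is nilpotent

**Lemma 3.** *For every $R$-module $M$, the map $t^{q/4}\beta^{q/p}\colon\bar M\to\bar M$ is null.*

*Proof.* Since $\pi_{-1}R=0$, the class $t^{p/4}b^+\in\pi_0(R\wedge\mathbb S/2p)$ is an element $x$ of $(\pi_0R)/2p$. We first show that $x$ is divisible by $8^{p/8}$.

Let $\delta\colon\pi_0R\to{}_1KQ_0(\mathbb F_3)\to\mathbb F_3^\times\cong\mathbb Z/2$ be the determinant mod $3$. It is nontrivial on $\langle2\rangle-1$. By (F2) and (F3), the map
$$
(\rho,\delta)\colon\pi_0R\to\pi_0T\oplus\mathbb Z/2
$$
is an isomorphism, and so it remains one mod $2p$. We may therefore treat the two components of $x$ separately.

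The annihilator of $1+\sigma$ in $\pi_*T$ is $(1-\sigma)KO_*$. So (2) gives $\rho(t)=(1-\sigma)z$ with $z\in KO_{-4}$, and
$$
\rho(t^2)=2(1-\sigma)z^2\in8\,\pi_{-8}T .
$$
Hence $\rho(x)=\rho(t^2)^{p/8}\rho(b^+)$ is divisible by $8^{p/8}$ in $\pi_0(T\wedge\mathbb S/2p)=(\pi_0T)/2p$.

Next, write $x=u\cdot(u^{p/2-1}b^+)$. Over $\mathbb F_3$, the second factor lies in ${}_{-1}KQ_2(\mathbb F_3;\mathbb Z/2p)$, which is zero by (F4). So $\delta(x)=0$.

Thus $x$ is the reduction of $8^{p/8}w$ for some $w\in\pi_0R$. On $\bar M$ we get
$$
t^{q/4}\beta^{q/p}=(t^{p/4}\beta)^{q/p}=8^{q/8}w^{q/p}.
$$
The integer $8^{q/8}$ equals $8$ for $m\le8$, equals $64$ for $m=16$, and equals $8^{m/16}$ for $m\ge32$. In each case it is a multiple of $\max(m,4)$, so the map is null by (F5). ∎

## 4. Proof of Theorem 1

Using the tower (1), put
$$
Q_r=\operatorname{cofib}(E_r\to E),\qquad F=\operatorname{holim}_rE_r,\qquad Y=\operatorname{holim}_rQ_r .
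$$
The cofibre sequence $F\to E\to Y$ of $R$-modules gives a long exact sequence
$$
\cdots\to\bar Y_{n+1}\to\bar F_n\to\bar E_n\to\bar Y_n\to\bar F_{n-1}\to\cdots \tag{3}
$$
compatible with $t$ and $\beta$.

Since $F$ is the homotopy limit of $\cdots\xrightarrow{t}\Omega^4E\xrightarrow{t}E$, *the element $t$ acts invertibly on $F$.* Indeed, it acts bijectively on both the $\varprojlim$ and the $\varprojlim^1$ term of the Milnor sequence.

Call an $R$-module $M$ *periodic from degree $e$* if $\beta\colon\bar M_n\to\bar M_{n+p}$ is bijective for all $n\ge e$. The hypothesis of the theorem is that $K$ is periodic from degree $d$.

**Lemma 4.** *The modules $Q_r$ and $Y$ are periodic from degree $d$.*

*Proof.* A module $M$ is periodic from degree $d$ exactly when
$$
\beta\colon\Omega^\infty\Sigma^{-d}\bar M\to\Omega^\infty\Sigma^{-d-p}\bar M
$$
is a weak equivalence of spaces. Both sides preserve homotopy limits in $M$, because $\mathbb S/m$ is finite. So these modules are closed under homotopy limits, and in particular under fibres and $\Omega$.

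Now $Q_1=K$. For $r\ge1$, the cofibre sequence $\Omega^rK\to Q_{r+1}\to Q_r$ exhibits $Q_{r+1}$ as the fibre of a map $Q_r\to\Omega^{r-1}K$. The claim follows for $Q_r$ by induction, and then for $Y$. ∎

**Proof of (a).** We know that $t$ is bijective on $\bar F_*$ and that $\beta$ is bijective on $\bar Y_{*\ge d}$. Lemma 3 therefore gives
$$
\beta^{q/p}\bar F_n=0\ \text{ for all }n,\qquad t^{q/4}\bar Y_n=0\ \text{ for }n\ge d+q .
$$

Take the direct limit of (3) along $\beta$. The $F$-terms vanish, so
$$
G_n^+\cong\varinjlim_s\bar Y_{n+ps}\cong\bar Y_n\qquad(n\ge d).
$$

Now form inverse systems along $b^-=t^{p/4}$. The $Y$-terms of (3) are pro-zero. Hence $\{\bar F_{n+ps}\}_s\to\{\bar E_{n+ps}\}_s$ has pro-zero kernel and cokernel, and it induces isomorphisms on $\varprojlim$ and $\varprojlim^1$. The first system consists of isomorphisms, so
$$
G_n^-\cong\bar F_n,\qquad \varprojlim\nolimits^1_sG_{n+ps}=0\qquad(n\in\mathbb Z).
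$$

Under these identifications, $\theta^-$ and $\theta^+$ are the maps $\bar F_n\to\bar E_n\to\bar Y_n$. So (3) is the required sequence. ∎

**Proof of (c).** If all $G_n^-$ vanish, then $\bar F\simeq0$. So $\bar E\simeq\bar Y$, and Lemma 4 applies. ∎

**Lemma 5.** *Suppose that $t^k\beta^j$ is null on $\bar Y$ for some $j,k\ge1$. Then $\bar E_n\to\bar Y_n$ is split surjective for $n\ge d+4k-1$.*

*Proof.* Let $C$ be the fibre of $t^k\colon E\to\Sigma^{4k}E$. Then $C\simeq\Sigma^{4k-1}Q_{4k}$, so $C$ is periodic from degree $d+4k-1$ by Lemma 4.

Since $t$ is invertible on $F$, the composite $f\colon C\to E\to Y$ is also the fibre of $t^k\colon Y\to\Sigma^{4k}Y$. The hypothesis therefore gives a map $\lambda\colon\Sigma^{pj}\bar Y\to\bar C$ with $f\lambda=\beta^j$. For $n\ge d+4k-1$, the composite
$$
\bar Y_n\xrightarrow{\ \lambda\ }\bar C_{n+pj}\xrightarrow{\ \beta^{-j}\ }\bar C_n\longrightarrow\bar E_n
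$$
is a section, because $f\beta^{-j}\lambda=\beta^{-j}f\lambda=\mathrm{id}$. ∎

**Proof of (b).** By Lemma 3, we may apply Lemma 5 with $k=q/4$ and $j=q/p$. Applied in degrees $n$ and $n+1$, it shows that (3) breaks into split short exact sequences
$$
0\to\bar F_n\to\bar E_n\to\bar Y_n\to0\qquad(n\ge d+q-1).
$$
The left term has period $p$ via $b^-$, and the right term has period $p$ via $b^+$. Hence $G_n\cong G_{n+p}$. ∎

**Proof of (d).** The argument so far used only the tower (1) and the periodicity of $K$. Apply the function spectrum functor $M\mapsto M^X$ to the tower. For $n\ge d-c$, the spectrum $\Sigma^n\Sigma^\infty X$ is $d$-connective, so maps from it to $\bar K$ or $\Omega^p\bar K$ depend only on the $d$-connective covers. On these covers $\beta$ is an equivalence. Thus $K^X$ is periodic from degree $d-c$, which gives (a) and (b) for $X$. For (c), note that $\bar F\simeq0$ implies $\bar F^X\simeq0$. ∎

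This completes the proof of Theorem 1.

## 5. The improved range

Let $L$ be Bousfield localization at $KO$. We need one more published result, the height-one telescope theorem of Mahowald and Bousfield [B, §4], with [HS] for independence of the self-map. It says that if $v\colon\Sigma^p\mathbb S/m\to\mathbb S/m$ is a $KO$-equivalence, then for every spectrum $M$,
$$
LM\wedge\mathbb S/m\simeq\operatorname{hocolim}\bigl(\bar M\xrightarrow{v}\Sigma^{-p}\bar M\xrightarrow{v}\cdots\bigr).
$$

*Proof of Theorem 2.* Put $e=\lceil\nu/3\rceil$. By (3) and the identifications in the proof of (a), it suffices to show that $\bar E_n\to\bar Y_n$ is split surjective for $n\ge d+8e-1$. This map does not depend on $b^+$, so we may take $b^+$ to be the image of the spherical class $a$. Then $\beta$ is induced by a $KO$-equivalence $v\colon\Sigma^p\mathbb S/m\to\mathbb S/m$.

In the same way, a spherical Bott element in $\pi_8(\mathbb S/16)$ gives a $KO$-equivalence $v'\colon\Sigma^8\mathbb S/8\to\mathbb S/8$. Lemma 3 for the modulus $8$ says that $t^2v'$ is null on $LR\wedge\mathbb S/8$. There $v'$ is invertible, so $t^2$ acts as zero. Evaluating on the unit shows that $t^2=8y$ for some $y\in\pi_{-8}LR$.

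By (F5), $t^{2e}=8^ey^e$ is therefore null on $LR\wedge\mathbb S/m$, which is the telescope of $\beta$ on $\bar R$. Since $\mathbb S/m$ is finite, the composite
$$
\mathbb S/m\to\bar R\xrightarrow{\ t^{2e}\beta^j\ }\Sigma^{8e-pj}\bar R
$$
is null for some $j\ge1$. The second map is $R$-linear, and $\bar R$ is the free $R$-module on $\mathbb S/m$. So that map is null as a map of $R$-modules. Applying $Y\wedge_R-$ shows that $t^{2e}\beta^j$ is null on $\bar Y$. Now apply Lemma 5 with $k=2e$. ∎
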